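\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,booktabs}

\newtheorem{defn}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Code}{\mathscr{C}}
\newcommand{\ET}{\mathbb{T}}
\newcommand{\sub}{\mathbb{S}}
\newcommand{\del}{\mathbb{D}}
\newcommand{\e}{\mathrm{e}}

\begin{document}
\title{Short Proofs of the Sphere-Packing Bounds\\ for Coding over Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lenz, Siegel, Wachter-Zeh and Yaakobi proved asymptotic sphere-packing bounds
for codes whose codewords are unordered sets of $M$ sequences of length $L$,
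subject to lost sequences and to substitutions or deletions. Their proofs show
that all but a tiny fraction of the data sets consist almost entirely of a
classical error-correcting code. We give short proofs that need no information
on the structure of a data set. For a fixed number of erroneous sequences, a
double count recovers the bounds with the same constants. For errors in all
sequences, a random choice of outcomes recovers the bounds and makes their
$O(M)$ term explicit. Each argument treats substitutions and deletions together.
\end{abstract}

\begin{IEEEkeywords}
coding over sets, DNA data storage, deletions, substitutions, sphere-packing bound
\end{IEEEkeywords}

\section{Introduction}

A DNA archive holds its data in many short strands and keeps no record of their
order. When the archive is read, some strands are missing and others come back
altered. Lenz, Siegel, Wachter-Zeh and Yaakobi \cite{LSWY} modeled this by a
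channel that acts on sets of sequences. We take the main result of their paper
to be its asymptotic sphere-packing bound, which comes in four cases
\cite[Thms.~7--10]{LSWY}. It certifies the near-optimality of several of their
constructions, and it underlies their finding that a deletion can be cheaper to
correct than a substitution. We prove all four cases.

The obstacle is that error balls vary in size. If the sequences of a data set
lie close together, many error patterns give the same received set. In
\cite{LSWY}, the ball is bounded from below for data sets in which almost all
sequences form a classical error-correcting code and, for deletions, have many
runs. The other data sets are then counted and shown to be negligible even in
comparison with the code. This takes four lemmas, an appendix estimate on ratios
of binomial coefficients, and a separate tuning of parameters in each case.

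Our proofs do not classify data sets. With a fixed number of errors, only the
few sequences that are actually hit need to be far apart. In \emph{every} data
set, almost all choices of these sequences have that property. What can still go
wrong is visible in the received set: it is too small, or it contains a sequence
with few runs. Such received sets are rare, and each of them accounts for at
most one choice. With errors in all sequences, we instead move every sequence
into a common sparse random set and count the subsets of that set. Here
sequences that lie close together only help.

{\bf Related work:} The model and first bounds appeared in \cite{LSWY18}. Sima,
Raviv and Bruck \cite{SRB} studied a bounded total number of substitutions
without losses. For one substitution they bound every ball from below by an
isoperimetric inequality on the cube, which gives redundancy $\log(ML)-O(1)$ but
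not the constant of \cite{LSWY}. Order-optimal codes for that setting are given
in \cite{SRB2}. Wei and Schwartz \cite{WS} quote the substitution bound from
\cite{LSWY}. For deletions in $t$ sequences without losses, they prove a
different bound, $\lfloor t/2\rfloor\log M-O(1)$. Where it applies, this is
stronger for $t\geq2$ than the deletion bound treated here.

Several of our ingredients are borrowed. Disjoint balls are used to identify an
error pattern in \cite[Lemmas~1 and~4]{LSWY}, and the greedy choice of sequences
with disjoint balls goes back to Gilbert \cite{Gil}. The treatment of runs in
Lemma~\ref{lem:spheres} is Levenshtein's \cite{Lev}. Giving atypical outputs a
larger weight is the idea of the generalized sphere-packing bound
\cite{KK,FVY,CK}. The correlation inequality in the proof of
Theorem~\ref{thm:all} is a special case of Harris's \cite{Har}. What we add is
the count of marked codewords in Section~\ref{ss:fixed} and the use of a random
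set of outcomes in Section~\ref{ss:all}. The only result used without proof is
Hoeffding's bound for the binomial distribution.

Section~\ref{sec:model} fixes the model, Section~\ref{sec:bounds} contains the
proofs, and Section~\ref{sec:concl} summarizes.

\section{Channel Model}\label{sec:model}

\subsection{Notation}
As in \cite{LSWY}, the alphabet is $\Sigma_2=\{0,1\}$ and logarithms are binary.
A sequence $\x$ has $\|\x\|$ runs, and
$\binom{M}{s,t}=\binom{M}{s}\binom{M-s}{t}$. We write $f\sim g$ if $f/g\to1$,
and $f\lesssim g$ if $\limsup f/g\leq1$.

All limits are taken as $M=2^{\beta L}\to\infty$, with $0<\beta<1$ and the
integers $s,t\geq0$, $\epsilon\geq1$ fixed. (For $\epsilon=0$, see
Remark~\ref{rem:zero}.) Thus $M$ and $2^L/M$ both outgrow every power of $L$,
and for fixed $j\geq 0$,
\begin{equation}\label{eq:binom}
\binom{2^L}{M-j}\sim\Big(\frac{M}{2^L}\Big)^{j}\binom{2^L}{M},
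\qquad
\binom{M}{s,t}\sim\frac{M^{s+t}}{s!\,t!}.
\end{equation}

\subsection{DNA Channel Model}
The error type $\ET$ is either $\sub$ (substitutions) or $\del$ (deletions). For
$\x\in\Sigma_2^L$, the ball $B^\ET_\epsilon(\x)$ consists of the results of at
most $\epsilon$ errors in $\x$. The sphere $S^\ET_\epsilon(\x)$ consists of the
sequences at Hamming distance exactly $\epsilon$ from $\x$ if $\ET=\sub$, and of
the subsequences of $\x$ of length $L-\epsilon$ if $\ET=\del$. A \emph{data set}
is a set $\cS\subseteq\Sigma_2^L$ of $M$ sequences.

\begin{defn}[\cite{LSWY}]
A \emph{received set} of $\cS$ is obtained by discarding at most $s$ of its
sequences and replacing at most $t$ others, each by another element of its ball
$B^\ET_\epsilon(\cdot)$. Equal sequences are kept only once. A family $\Code$ of
data sets is an \emph{$(s,t,\epsilon)_\ET$-correcting code} if no two of its
members have a received set in common. Its \emph{redundancy} is
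$r(\Code)=\log\binom{2^L}{M}-\log|\Code|$.
\end{defn}

Table~\ref{tab:results} matches the bounds of \cite{LSWY} with the theorems
below.

\begin{table}[h]
\centering
\caption{Lower bounds on the redundancy.}\label{tab:results}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{llll}
\toprule
Channel & Bound of \cite{LSWY} & In \cite{LSWY} & Here\\
\midrule
$(s,t,\epsilon)_\sub$ & $sL+t\log M+t\epsilon\log L-\log(s!\,t!\,\epsilon!^t)+o(1)$
  & Thm.~7 & Thm.~\ref{thm:fixed}\\
$(s,t,\epsilon)_\del$ & $sL+t\epsilon\log L-\log(s!\,\epsilon!^t)+o(1)$
  & Thm.~9 & Thm.~\ref{thm:fixed}\\
$(s,M-s,\epsilon)_\sub$ & $M\epsilon\log L+O(M)$ & Thm.~8 & Thm.~\ref{thm:all}\\
$(s,M-s,\epsilon)_\del$ & $M\epsilon\log L+O(M)$ & Thm.~10 & Thm.~\ref{thm:all}\\
\bottomrule
\end{tabular}
\end{table}

\section{Sphere-Packing Bounds}\label{sec:bounds}

\subsection{Spheres around Single Sequences}
Let $\cY=\Sigma_2^L$ if $\ET=\sub$ and $\cY=\Sigma_2^{L-\epsilon}$ if
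$\ET=\del$, so that every sphere lies in $\cY$. The first lemma says that a
sphere is large unless it meets a negligible set. It is trivial for
substitutions.

\begin{lemma}\label{lem:spheres}
For large $L$ there are an integer $K$ and a set $\cZ\subseteq\cY$ with
$|\cZ|\leq\e^{-L^{1/3}}|\cY|$ such that every sphere $S^\ET_\epsilon(\x)$ has at
least $K$ elements or meets $\cZ$. For $\ET=\sub$ we can take
$K=\binom{L}{\epsilon}$ and $\cZ=\emptyset$. For $\ET=\del$ we can take
$K\sim\binom{L/2}{\epsilon}$.
\end{lemma}

\begin{proof}
Let $\ET=\del$. Put $\rho=\lfloor L/2-L^{2/3}\rfloor$,
$K=\binom{\rho-\epsilon+1}{\epsilon}$ and $\cZ=\{\y\in\cY:\|\y\|<\rho\}$. For
uniform $\y\in\cY$, the variable $X=\|\y\|-1$ is binomial with parameters
$n=L-\epsilon-1$ and $1/2$. Hoeffding's inequality \cite{Hoe} states that
$\Pr[X\leq n/2-u]\leq\e^{-2u^2/n}$ for $u\geq0$. Taking $u=L^{2/3}-\epsilon$
gives the bound on $|\cZ|$.

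Deletions never increase the number of runs, so the sphere of $\x$ lies in $\cZ$
if $\|\x\|<\rho$. Otherwise there are at least $K$ ways to choose $\epsilon$
pairwise nonadjacent runs of $\x$ and delete the last symbol of each. The
results are distinct. Indeed, let run $i$ be the first run that belongs to just
one of two choices. The other choice contains a later run, so run $i+1$ exists.
At the position where one result keeps the last symbol of run $i$, the other has
the first symbol of run $i+1$, which is different.
\end{proof}

We keep $K$ and $\cZ$ for the rest of the paper.

\subsection{Asymptotic Bounds for a Fixed Number of Erroneous Sequences}\label{ss:fixed}
Let $\Code$ be an $(s,t,\epsilon)_\ET$-correcting code. We count its codewords
together with the sequences that the channel hits.

\begin{defn}
A \emph{marked codeword} is a pair $(\cS,\cA)$, where $\cS\in\Code$ and
$\cA\subseteq\cS$ consists of $s+t$ sequences with pairwise disjoint balls
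$B^\ET_\epsilon(\cdot)$. An \emph{error pattern} for it is a choice of a
$t$-subset $\cE\subseteq\cA$ and of a sequence $\y_\x\in S^\ET_\epsilon(\x)$ for
each $\x\in\cE$. The \emph{output} of this pattern is the received set
\[
\cS'=(\cS\setminus\cA)\cup\{\y_\x:\x\in\cE\}.
\]
\end{defn}

\begin{lemma}\label{lem:marked}
The number of marked codewords is $\sim|\Code|\,M^{s+t}/(s+t)!$. Every output
determines its marked codeword, and an output of size $M-s$ also determines its
error pattern.
\end{lemma}

\begin{proof}
Two sequences with intersecting balls differ by at most $2\epsilon$
substitutions, or by $\epsilon$ deletions followed by $\epsilon$ insertions. So
a given ball meets the balls of at most $(2L)^{2\epsilon}=o(M)$ sequences. If we
pick the elements of $\cA$ one at a time from any $\cS$, we therefore have
$M-o(M)$ choices at each step. This gives the count.

An output $\cS'$ determines $\cS$ because $\Code$ is a code. The sequence
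$\y_\x$ differs from $\x$ and lies outside the balls of the other members of
$\cA$. Hence $\y_\x\notin\cA$, and $\cA=\cS\setminus\cS'$. If $|\cS'|=M-s$, then
no $\y_\x$ lies in $\cS\setminus\cA$ either, so
$\cS'\setminus\cS=\{\y_\x:\x\in\cE\}$. Each of these sequences lies in the ball
of exactly one member of $\cA$, which identifies $\x$.
\end{proof}

\begin{thm}\label{thm:fixed}
Fix $s,t\geq0$, $\epsilon\geq1$ and $0<\beta<1$, and let
$M=2^{\beta L}\to\infty$. Every $(s,t,\epsilon)_\sub$-correcting code satisfies
\[
|\Code|\lesssim\frac{\binom{2^L}{M-s}}{\binom{M}{s,t}\binom{L}{\epsilon}^t},
\qquad
r(\Code)\geq sL+t\log M+t\epsilon\log L-\log(s!\,t!\,\epsilon!^t)+o(1).
\]
Every $(s,t,\epsilon)_\del$-correcting code satisfies
\[
|\Code|\lesssim\frac{\binom{2^L}{M-s-t}\binom{2^{L-\epsilon}}{t}}
{\binom{M}{s,t}\binom{L/2}{\epsilon}^t},
\qquad
r(\Code)\geq sL+t\epsilon\log L-\log(s!\,\epsilon!^t)+o(1).
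\]
\end{thm}

\begin{proof}
Let $\Omega$ be the numerator of the claimed bound on $|\Code|$. There are at
most $\Omega$ outputs of size $M-s$. Call an output \emph{exceptional} if it has
fewer than $M-s$ elements or contains a sequence from $\cZ$. There are at most
$\delta\Omega$ exceptional outputs, where $\delta$ decays faster than every
power of $L$:
\begin{itemize}
\item For substitutions, an exceptional output is a subset of $\Sigma_2^L$ of
size $M-s-j$ with $1\leq j\leq t$. By \eqref{eq:binom} we can take
$\delta=O(M/2^L)$.
\item For deletions, the $\y_\x$ are distinct and shorter than $L$, so every
output has size $M-s$. The fraction of $t$-subsets of $\cY$ that meet $\cZ$ is
at most $\delta=t\e^{-L^{1/3}}$.
\end{itemize}

By Lemma~\ref{lem:marked}, at most $\delta\Omega$ marked codewords have an
exceptional output. Each of the others has at least $P=\binom{s+t}{t}K^t$ error
patterns by Lemma~\ref{lem:spheres}, and all of its outputs have size $M-s$. By
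Lemma~\ref{lem:marked} these outputs are distinct and belong to no other marked
codeword. So there are at most $\Omega/P$ marked codewords of this second kind.
Since $P$ grows polynomially in $L$,
\[
|\Code|\,\frac{M^{s+t}}{(s+t)!}\;\lesssim\;\frac{\Omega}{P}+\delta\Omega
\;\sim\;\frac{\Omega}{P},
\qquad\text{that is,}\qquad
|\Code|\lesssim\frac{\Omega}{\binom{M}{s,t}K^t}.
\]
This proves both bounds on $|\Code|$. By \eqref{eq:binom}, the ratio
$\binom{2^L}{M}\binom{M}{s,t}K^t/\Omega$ is asymptotic to
\[
\frac{2^{sL}M^tL^{t\epsilon}}{s!\,t!\,\epsilon!^t}\quad\text{for }\ET=\sub,
\qquad
\frac{2^{sL}L^{t\epsilon}}{s!\,\epsilon!^t}\quad\text{for }\ET=\del.
\]
Taking logarithms gives the bounds on $r(\Code)$.
\end{proof}

\subsection{Asymptotic Bounds for Errors in All Sequences}\label{ss:all}
When every sequence may be altered, we can move a whole codeword into any set
that meets all of its spheres. A sparse random set does this for many codewords
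at once, and it has few subsets.

\begin{thm}\label{thm:all}
Fix $s\geq0$, $\epsilon\geq1$ and $0<\beta<1$, and let $M=2^{\beta L}\to\infty$.
For $\ET\in\{\sub,\del\}$, every $(s,M-s,\epsilon)_\ET$-correcting code
satisfies
\[
r(\Code)\geq M\epsilon\log L-M\log\epsilon!+o(M).
\]
\end{thm}

\begin{proof}
Let $\cR\subseteq\cY$ contain all of $\cZ$, and each other sequence
independently with probability $1/(KL)$. By Lemma~\ref{lem:spheres}, for both
error types the expected size of $\cR$ is
\[
W\sim\frac{|\cY|}{KL}\sim\frac{\epsilon!\,2^L}{L^{\epsilon+1}},
\]
and $\cR$ misses a given sphere with probability at most
$(1-\frac1{KL})^K\leq\e^{-1/L}\leq\frac{L}{L+1}$.

Fix a codeword $\{\x_1,\dots,\x_M\}$, and let $H_i$ be the event that $\cR$
meets the spheres of $\x_1,\dots,\x_i$. The event $H_{i-1}\setminus H_i$ is the
intersection of two independent events: $\cR$ misses $S^\ET_\epsilon(\x_i)$, and
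$\cR\setminus S^\ET_\epsilon(\x_i)$ meets the first $i-1$ spheres. The second
implies $H_{i-1}$. Hence
$\Pr[H_{i-1}\setminus H_i]\leq\frac{L}{L+1}\Pr[H_{i-1}]$, and by induction
$\Pr[H_M]\geq(L+1)^{-M}$.

If $H_M$ holds, discard $s$ sequences of the codeword and replace each of the
others by an element of $\cR$ in its sphere. The received set is a subset of
$\cR$ of size at most $M$, and different codewords give different subsets. By
independence, the expected number of $j$-subsets of $\cR$ is at most $W^j/j!$.
Taking expectations, and using $W\geq M$ for large $L$, we get
\[
\frac{|\Code|}{(L+1)^M}\leq\sum_{j=0}^{M}\frac{W^j}{j!}\leq(M+1)\frac{W^M}{M!}.
\]
Since $\binom{2^L}{M}\geq(2^L-M)^M/M!$, it follows that
\[
r(\Code)\geq M\log\frac{2^L-M}{(L+1)W}-\log(M+1)
=M\Big(\log\frac{L^\epsilon}{\epsilon!}+o(1)\Big).\qedhere
\]
\end{proof}

Theorem~\ref{thm:all} slightly sharpens \cite[Thms.~8 and~10]{LSWY}. For
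example, \cite[Construction~6]{LSWY} is $(0,M,1)_\del$-correcting with
redundancy at most $M\log(L+1)+o(M)$. It is therefore optimal up to $o(M)$ bits,
where the earlier bound left a gap of $O(M)$.

\begin{remark}\label{rem:zero}
The statements in \cite{LSWY} formally allow $\epsilon=0$. The channel then only
loses sequences, so it is the $(s,0,1)_\ET$ channel. Theorems~8 and~10 of
\cite{LSWY} become trivial. By \eqref{eq:binom}, Theorem~9 of \cite{LSWY}
becomes the case $t=0$ of Theorem~\ref{thm:fixed}, and so does Theorem~7 of
\cite{LSWY} when $t=0$. For $t\geq1$ that theorem must be read with
$\epsilon\geq1$, because losses alone can be corrected with redundancy $sL$
\cite[Construction~2]{LSWY}. (For $s=0$, take all data sets.)
\end{remark}

\section{Conclusion}\label{sec:concl}
The four asymptotic sphere-packing bounds of \cite{LSWY} follow from two short
counting arguments. Neither argument looks for a large error-correcting code
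inside a data set, and neither counts the data sets that lack one. The first
charges each troublesome choice of errors to a rare received set. The second
moves many codewords into one sparse set of outcomes. We have not revisited the
Gilbert--Varshamov bounds, the non-asymptotic bounds or the constructions of
\cite{LSWY}.

\end{document}
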